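\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\dist}{\mathfrak{d}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{\textbf{The Ostrovsky approximation for water waves under a Coriolis forcing over a bottom of large amplitude}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Melinand justified the Ostrovsky equation as a long wave model for weakly rotating water waves over a flat bottom. We remove the flatness assumption. The bottom has to be smooth at the scale of the wavelength and nearly flat where the wave starts. It is otherwise arbitrary, and its variations may be of the order of the depth. We prove that the Ostrovsky approximation, with depth dependent coefficients, holds on its natural time scale if and only if an explicit quadratic roughness of the bottom tends to zero. We also describe the leading wave in all the other cases. When the roughness is bounded, this wave solves an Ostrovsky equation modified by the transmission coefficient of the bottom. When the roughness tends to infinity, it disappears. The results apply to every dissipative solution of the free surface Euler-Coriolis equations, a class which contains the classical solutions and in which global existence holds. They cover shoaling, ridges, shelf breaks, and periodic or random bottoms.
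\end{abstract}

\section{Introduction}

An ideal homogeneous fluid lies over a fixed seabed, in a frame that rotates about the vertical axis. Its upper surface is free, and surface tension is neglected. The velocity $\U=(U_1,U_2,U_3)$ has three components but does not depend on the transverse variable, so that $\nabla=(\partial_x,0,\partial_z)$. We use the dimensionless variables of \cite{Mel}, except that the vertical velocity is divided by the shallowness parameter $\mu$. The nonlinearity parameter $\varepsilon$ and the Rossby number $\mathrm{Ro}$ satisfy
\begin{equation}\label{regime}
\varepsilon=\mu\to0,\qquad f:=\frac{\varepsilon}{\mathrm{Ro}},\qquad \frac{f^2}{\mu}\to\kappa\in[0,\infty).
\end{equation}
The water occupies the region $-d(x)<z<\mu\zeta(t,x)$. With $\M=\diag(1,1,\mu)$ and $\U^\perp=(-U_2,U_1,0)$, the Euler-Coriolis equations read
\begin{equation}\label{euler}
\left\{
\begin{aligned}
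&\M(\partial_t\U+\mu\,\U\cdot\nabla\U)+f\U^\perp=-\mu^{-1}(\nabla\mathcal P+\mathbf e_z),\qquad \nabla\cdot\U=0,\\
&\mathcal P=0\ \text{ and }\ \partial_t\zeta+\mu U_1\partial_x\zeta=U_3\ \text{ at } z=\mu\zeta,\qquad U_3+d'U_1=0\ \text{ at }z=-d.
\end{aligned}
\right.
\end{equation}

For $d=1$ and $\kappa=1$, Melinand \cite{Mel} proved that a right-going wave is described by $k(\mu t,x-t)$, where $k$ solves the Ostrovsky equation. The datum belongs to $\partial_x^2H^{10}$. The comparison holds for times $O(1/\mu)$ with a Boussinesq-Coriolis system, and for times $O(1/\sqrt\mu)$ with \eqref{euler}. Weakly transverse waves are treated in \cite{MelKP}. Without rotation, the KdV approximation over a flat bottom is classical \cite{Craig,SW,AL}. It was extended to bottoms of small amplitude in \cite{Iguchi,Chazel}, and to slowly varying bottoms, under smallness conditions on the slope, in \cite{Israwi}.

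Two further families of models are used in applications. Equations with variable coefficients describe shoaling \cite{Johnson,GGHV}. Equations with a nonlocal damping describe rough bottoms \cite{MeiLi,GMN}; they are nonlinear versions of the theory of O'Doherty and Anstey \cite{ODA,FGPS}. See also \cite{BCDGS} for long wave expansions over random bottoms. We know of no proof that solutions of the Euler equations converge to the damped models, even for $f=0$, and of no justification of the Ostrovsky equation over a bottom of large amplitude.

We treat these situations together. Let
\begin{equation}\label{travel}
X=\int_0^x\frac{dx'}{\sqrt{d(x')}},\qquad \ell(X)=\frac14\log d(x),\qquad \tau=\mu t,\qquad\xi=X-t .
\end{equation}
In view of Green's law, the expected approximation is $\zeta\approx d^{-1/4}k(\tau,\xi)$, with
\begin{equation}\label{ost}
\partial_\xi\Big(\partial_\tau k+\frac32A(\tau)\,k\partial_\xi k+\frac16B(\tau)\,\partial_\xi^3k\Big)=\frac\kappa2k .
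\end{equation}
Here $A$ and $B$ are the weak limits of $d^{-5/4}$ and $d$, evaluated at $X=\tau/\mu$. We define the \emph{roughness} of the part of the bottom crossed by the wave as
\begin{equation}\label{rough}
V_\mu(\tau)=\int_0^{\tau/\mu}\int_0^1|\ell(X+s)-\ell(X)|^2\,ds\,dX .
\end{equation}
Our results hold for any datum $k^0\in H^6(\R)$, with no zero mass condition.
\begin{itemize}
\item The approximation by \eqref{ost} is valid in the energy norm \emph{if and only if} $V_\mu\to0$ (Theorem \ref{thm_iff}). This holds on the whole lifespan of the solution of \eqref{ost}. For a shoaling bottom $d=D(\mu x)$, it gives the approximation on $[0,T/\mu]$ for every $T$.
\item If $V_\mu$ is bounded, then on a time interval $[0,T_0/\mu]$ the leading wave solves an Ostrovsky equation modified by the transmission coefficient of the bottom. If $V_\mu\to\infty$, the leading wave vanishes (Theorem \ref{thm_front}).
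\end{itemize}
For example, over a periodic bottom $d=1-\beta b(x)$ with $\beta\to0$, the usual Ostrovsky equation is valid exactly when $\beta=o(\sqrt\mu)$, and a nonlocal term appears for $\beta=\sqrt\mu$. We obtain convergence in $L^2$, without a rate, and we do not prove that the solutions of \eqref{euler} remain smooth.

The rest of this section contains the assumptions and the notion of solution. In Section \ref{sec_bouss} we justify a Boussinesq-Coriolis system over a large bottom for times $O(1/\mu)$. In Section \ref{sec_models} we derive the scalar models from this system and we give examples.

\subsection{Notations}

\noindent - All limits are taken along a sequence $\mu\to0$. The dependence on $\mu$ of the bottom and of the solutions is usually omitted. The constants $c,C>0$ do not depend on $\mu$.

\noindent - We write $|\cdot|_2$, $|\cdot|_\infty$, $|\cdot|_{H^n}$ for norms on $\R$, and $|\mathbf a|_\mu^2=\mathbf a\cdot\M\mathbf a$ for $\mathbf a\in\R^3$.

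\noindent - A function of $(t,x)$ keeps its name when it is expressed in the variables $(t,X)$ or $(\tau,\xi)$.

\noindent - A function is $\Ot(\mu^a)$ if, for each $n$, its derivatives of order at most $n$ in $(t,x,z)$ are bounded in $L^2_x\cap L^\infty_x$ by $C_n\mu^a|\log\mu|^{C_n}$, uniformly in $t$ and locally uniformly in $z$.

\subsection{Assumptions on the bottom}

Let $r=d\ell/dX$. We say that a sequence of points $X_\mu$ is \emph{flat} if $r(X_\mu+\cdot)\to0$ locally uniformly. In the whole paper we assume that the depths $d=d_\mu$ satisfy
\begin{equation}\label{hyp}
d\ge d_{\min}>0,\qquad \sup_\mu|d|_{W^{n,\infty}}<\infty\ \text{ for every } n,\qquad\text{the sequence $X_\mu=0$ is flat.}
\end{equation}
The Sobolev norms in $x$ and in $X$ are then uniformly equivalent. By interpolation, all the derivatives of $d$ tend to zero near a flat sequence. Interpolating between the $L^2$ norm of $\ell$ minus its mean and the $L^\infty$ norm of $\ell''$, we also get
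\begin{equation}\label{interp}
\sup_{[X,X+1]}|r|^5\le C\big(V_\mu(\mu X+\mu)-V_\mu(\mu X)\big),\qquad X\ge0 .
\end{equation}

\subsection{Dissipative solutions}

Under \eqref{hyp}, the existence time given by \cite{MelCor} is only of order one. Longer times over large bottoms are studied without rotation in \cite{BM,MG,FM}. We therefore work with generalized solutions, in the spirit of \cite{Lions,BDS}.

Let $\mathcal O=\{z>-d(x)\}$. A state is a density $\rho:\mathcal O\to[0,1]$ together with a velocity $\U$. With $\rho_*=\mathbf 1_{z<0}$, its energy and its elevation are
\[
E=\int_{\mathcal O}\frac12\rho|\U|_\mu^2+\frac1{\mu^2}(\rho-\rho_*)z,\qquad \zeta^\rho=\frac1\mu\int(\rho-\rho_*)\,dz .
\]
If $\rho=\mathbf 1_{z<\mu\zeta}$, then $\zeta^\rho=\zeta$ and the potential energy is $\frac12|\zeta|_2^2$. Let $\mathcal V$ be the space of smooth divergence free fields which are tangent to the bottom and compactly supported in $\overline{\mathcal O}$.

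\begin{definition}
A dissipative solution with finite energy datum $(\rho_0,\U_0)$ is a measurable family of states $(\rho,\U)(t)$, $t\ge0$, equal to the datum at $t=0$, with the following property. There is a weakly measurable family $\Sigma(t)$ of measures on $\overline{\mathcal O}$, with values in nonnegative symmetric matrices, such that for almost every $t$
\begin{gather}
E(t)+\frac12\int\M:\Sigma(t)\le E(0),\label{w_energy}\\
\Big[\int(\rho-\rho_*)\psi\Big]_0^t=\int_0^t\!\!\int(\rho-\rho_*)\partial_t\psi+\mu\rho\,\U\cdot\nabla\psi,\label{w_mass}\\
\Big[\int\rho\,\U\cdot\M\varphi\Big]_0^t=\int_0^t\!\!\int\rho\,\U\cdot\M\partial_t\varphi+\mu(\rho\,\U\otimes\U+\Sigma):\nabla\M\varphi-f\rho\,\U^\perp\!\cdot\varphi-\frac{\rho-\rho_*}{\mu}\varphi_3.\label{w_mom}
\end{gather}
The test functions are smooth and compactly supported, and $\varphi(t)\in\mathcal V$.
\end{definition}

A classical solution of \eqref{euler} with Sobolev regularity satisfies these relations, with $\rho=\mathbf 1_{z<\mu\zeta}$ and $\Sigma=0$. By the next proposition, it can be continued from any time of its existence interval as a global dissipative solution.

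\begin{prop}
Every datum of finite energy has a dissipative solution.
\end{prop}

\begin{proof}
Choose increasing finite dimensional spaces $\mathcal V_n\subset\mathcal V$ such that each element of $\mathcal V$ is a $C^1$ limit of elements of $\bigcup\mathcal V_n$ supported in a fixed compact set. We look for $\U_n(t)\in\mathcal V_n$ and $\rho_n$ such that $\partial_t\rho_n+\mu\U_n\cdot\nabla\rho_n=0$, $\rho_n(0)=\rho_0$ and, for $\varphi\in\mathcal V_n$,
\[
\frac d{dt}\int(\rho_n+\tfrac1n)\U_n\cdot\M\varphi=\int\mu\rho_n\U_n\otimes\U_n:\nabla\M\varphi-f\rho_n\U_n^\perp\cdot\varphi-\frac{\rho_n-\rho_*}\mu\varphi_3 .
\]
The integral on the left is initially equal to $\int\rho_0\U_0\cdot\M\varphi$. In Lagrangian variables, this is a locally Lipschitz differential equation for these integrals and the flow map. Taking $\varphi=\U_n$ shows that the energy, augmented by $\frac1{2n}\int|\U_n|_\mu^2$, is constant. It is at most $E(0)$ by the Cauchy-Schwarz inequality. Hence the solution is global.

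Along a subsequence, $\rho_n$, $\rho_n\U_n$ and $\rho_n\U_n\otimes\U_n$ converge weakly-$*$ to $\rho$, $\mathbf m$ and $\mathbb S$, respectively in $L^\infty$, in $L^\infty_tL^2$ and as bounded families of measures. The inequalities $\int\!\!\int\rho_n(\psi+\U_n\cdot\varphi)^2\ge0$ pass to the limit for all continuous compactly supported $\psi,\varphi$. Therefore $\mathbf m=\rho\U$ for some $\U$, and $\Sigma=\mathbb S-\rho\,\U\otimes\U\ge0$. Since $\U_n/n\to0$ in $L^2$, we get \eqref{w_mass} and \eqref{w_mom}. Lower semicontinuity gives \eqref{w_energy}.
\end{proof}

The distance, on an interval $I$, between a solution and a long wave $\Y=(\zeta,u,v)(x)$ is defined by
\[
\dist_I(t;\Y)^2=\int_I|\zeta^\rho(t)-\zeta|^2dx+\int_I\int_{-d}^\infty\big|\sqrt\rho\,\U(t)-\rho_*(u,v,0)\big|_\mu^2\,dz\,dx .
\]
To a profile $k(\tau,\xi)$ we associate the long wave
\[
\Y[k](t,x)=k(\mu t,X-t)\,\big(d^{-1/4},d^{-3/4},0\big).
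\]
We fix $k^0\in H^6(\R)$, $k^0\neq0$, and we set $\Y^0=k^0(X)(d^{-1/4},d^{-3/4},0)$. A family of dissipative solutions is \emph{issued from $k^0$} if the initial surfaces are graphs and $\dist_\R(0;\Y^0)\to0$. No bound on the initial vorticity is required.

\section{Boussinesq-Coriolis equations over a large bottom}\label{sec_bouss}

With $h=d+\mu\zeta$, we consider Peregrine's system \cite{Per} with a Coriolis forcing, up to a residual $R=(R_1,R_2,R_3)$:
\begin{equation}\label{bouss}
\left\{
\begin{aligned}
&\partial_t\zeta+\partial_x(hu)=R_1,\\
&(1+\mu\mathcal K)\partial_tu+\partial_x\zeta+\mu u\partial_xu-fv=R_2,\\
&\partial_tv+\mu u\partial_xv+fu=R_3.
\end{aligned}
\right.
\end{equation}
The operator
\[
\mathcal Ku=\frac{d^2}6\partial_x^2u-\frac d2\partial_x^2(du)=-\frac1{3d}\partial_x(d^3\partial_xu)-\frac12dd''u
\]
is symmetric in $L^2(d\,dx)$. For $d=1$ and $R=0$ we recover the weak rotation system of \cite{Mel}.

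\subsection{Approximate solutions for large times}

Space derivatives do not commute with the linear part of \eqref{bouss}, and the commutators are of order one. As in \cite{BM,MG}, we use derivatives adapted to the wave operator. A spectral truncation lets us include the dispersive term in this operator.

Let $H=L^2(dx)\times L^2(d\,dx)\times L^2(d\,dx)$. The operator $\mathcal D_0u=\partial_x(du)$, from $L^2(d\,dx)$ to $L^2(dx)$, has adjoint $\mathcal D_0^*=-\partial_x$. The operator
\[
\Delta_0=\diag(\mathcal D_0\mathcal D_0^*,\mathcal D_0^*\mathcal D_0,\mathcal D_0^*\mathcal D_0)
\]
is nonnegative and selfadjoint in $H$, with scalar principal part $-d\partial_x^2$. Hence $|y|_H+|\Delta_0^ny|_H$ is uniformly equivalent to $|y|_{H^{2n}}$. Let $\Lambda=|\log\mu|$, and let $\Pi=\diag(\Pi_1,\Pi_2,\Pi_2)$ be the spectral projector of $\Delta_0$ on $[0,\Lambda^2]$. Then $\mathcal D_0\Pi_2=\Pi_1\mathcal D_0$ and
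\begin{equation}\label{bern}
|\Pi y|_{H^{2n}}\le C_n\Lambda^{2n}|y|_2,\qquad|(1-\Pi)y|_2\le C\Lambda^{-2}|y|_{H^2}.
\end{equation}
Set $\mathcal J=1-\frac\mu2\Pi_2\mathcal K\Pi_2$ and $\mathcal D=\mathcal D_0\mathcal J$. We define $y=(\eta,\tilde u,v)$ by the following ordinary differential equation in $\Pi H$:
\begin{equation}\label{ode}
\partial_ty+\begin{pmatrix}\mathcal D\tilde u\\-\mathcal D^*\eta-fv\\f\tilde u\end{pmatrix}=-\mu\Pi N,\qquad
N=\begin{pmatrix}\partial_x(\eta\tilde u)-\frac{\eta}{2d}\partial_x(d\tilde u)\\ \tilde u\partial_x\tilde u+\partial_x\big(\frac{\eta^2}{4d}\big)\\ \tilde u\partial_xv\end{pmatrix},\qquad y(0)=\Pi\Y^0.
\end{equation}
Our approximate solution is
\[
\Y=(\zeta,u,v)=\Big(\eta+\mu\frac{\eta^2}{4d},\ \mathcal J\tilde u,\ v\Big).
\]
From now on, $\zeta$, $u$ and $v$ denote these functions. Both $y(0)-\Y^0$ and $\Y(0)-\Y^0$ tend to zero in $H^4$.

Given $T>0$ and $K>\sup_\mu|\Y^0|_{W^{1,\infty}}$, we denote by $T_\mu$ the supremum of the $\tau\le T$ such that $y$ exists on $[0,\tau/\mu]$ and satisfies $|y|_{W^{1,\infty}}\le K$ there. The constants below may depend on $T$ and $K$.

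\begin{prop}\label{prop_app}
On $[0,T_\mu/\mu]$ we have $\Y=\Ot(1)$, $\Y-y=\Ot(\mu)$, $R=\Ot(\mu)$ and
\begin{equation}\label{bounds}
|\Y|_{H^6}+|\partial_t\Y|_{H^5}+|\partial_t^2\Y|_{H^4}\le C,\qquad|R|_2+|\partial_tR|_2\le C\mu\Lambda^{-2}.
\end{equation}
There is $c_0>0$, depending only on the bounds in \eqref{hyp}, such that $T_\mu=T$ when $T=T_0:=c_0/|k^0|_{H^6}$, $K$ is large and $\mu$ is small.
\end{prop}

\begin{proof}
The linear part of \eqref{ode} is skew-adjoint. It commutes with $\Delta=\diag(\mathcal D\mathcal D^*,\mathcal D^*\mathcal D,\mathcal D^*\mathcal D)$. By \eqref{bern}, the norm of $\Delta^3-\Delta_0^3$ on $\Pi H$ is $O(\mu\Lambda^C)$. Thus $\mathcal F=|y|_H^2+|\Delta^3y|_H^2$ is equivalent to $|y|_{H^6}^2$, and
\[
\mathcal F'=-2\mu(N,y)_H-2\mu(\Delta_0^3N,\Delta_0^3y)_H+O\big(\mu^2\Lambda^C|y|_{W^{1,\infty}}\mathcal F\big).
\]
Up to quadratic terms without derivatives, $N=\mathcal A\partial_xy$ with
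\[
\mathcal A=\begin{pmatrix}\tilde u&\eta/2&0\\ \eta/(2d)&\tilde u&0\\0&0&\tilde u\end{pmatrix}.
\]
This matrix is symmetric for the scalar product of $H$. The principal part of $\Delta_0$ is scalar, so the Gagliardo-Nirenberg inequalities give $|\Delta_0^3N-\mathcal A\partial_x\Delta_0^3y|_2\le C|y|_{W^{1,\infty}}|y|_{H^6}$. After an integration by parts we obtain
\[
\mathcal F'\le C\mu|y|_{W^{1,\infty}}\mathcal F\le C\mu\mathcal F^{3/2},
\]
where $C$ depends only on \eqref{hyp}. The first inequality bounds $y$ in $H^6$ on $[0,T_\mu/\mu]$, and shows that $y$ exists beyond this interval. The second one gives the assertion on $T_0$.

By \eqref{ode} and \eqref{bern}, $y=\Ot(1)$ and
\begin{equation}\label{lead}
\partial_t\Y=-(\partial_x(du),\partial_x\zeta,0)+\Ot(\sqrt\mu).
\end{equation}
The bounds on $\Y$ follow. Next, since $\Pi_2\partial_x\eta=\partial_x\eta$,
\begin{align*}
\partial_t\zeta&=-\partial_x(du)-\mu\Pi_1N_1-\mu\frac\eta{2d}\partial_x(d\tilde u)+\Ot(\mu^2),\\
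\partial_tu&=-\partial_x\eta+\mu\Pi_2\mathcal K\partial_x\eta+fv-\mu\Pi_2N_2+\Ot(\mu^{3/2}).
\end{align*}
Substituting in \eqref{bouss}, we find
\[
R=\mu(1-\Pi)\big(N_1,\,N_2-\mathcal K\partial_x\eta,\,N_3\big)+\Ot(\mu^{3/2}).
\]
The vector in parentheses and its time derivative are bounded in $H^2$, and we conclude with \eqref{bern}.
\end{proof}

\subsection{Full justification}

We compare $\Y$ with the solutions of \eqref{euler} by the relative energy method (see \cite{Wied}). The gap between the two surfaces is weighted by the pressure, as in the difference estimates of \cite{IPTT}.

\begin{thm}\label{thm_bouss}
For every family of dissipative solutions issued from $k^0$,
\[
\esssup_{0\le t\le T_\mu/\mu}\dist_\R(t;\Y(t))\to0 .
\]
\end{thm}

\begin{proof}
\emph{Step 1: an approximate Euler flow.} Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Set
\[
\Phi=\frac{z^2}2\partial_xu+z\partial_x(du),\qquad\Psi_1=\int_{-d}^z(\mathcal Ku-\partial_x\Phi)\,dz'.
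\]
The first formula for $\mathcal K$ shows that $\Psi_1=0$ at $z=0$. Define
\begin{gather*}
\Psi=\chi(\sqrt\mu z)(z+d)u+\mu\chi(z)\Psi_1,\qquad\W=(\partial_z\Psi,v,-\partial_x\Psi),\\
P=\zeta+\mu\chi(z)\partial_t\Phi-\mu(\partial_t\Phi)_{|z=\mu\zeta},\qquad\pi=z-\mu P.
\end{gather*}
The field $\W$ is divergence free and tangent to the bottom. The function $\pi$ vanishes at $z=\mu\zeta$, and $\frac12\le\partial_z\pi\le2$ for small $\mu$. In all of $\mathcal O$ we have
\begin{equation}\label{Wbound}
|\W|_\mu+|\partial_t\W|_\mu+|\partial_x\W|_\mu+\mu^{-1/2}|\partial_z\W|_\mu+|\partial_xP|+\mu^{-1/2}|\partial_zP|\le C.
\end{equation}
We introduce the residuals
\[
\mathbf F=\M(\partial_t\W+\mu\W\cdot\nabla\W)+f\W^\perp+\nabla P,\qquad S=W_3-\partial_tP-\mu\W\cdot\nabla P .
\]
For $z\le1$ we have $W_1=u+\mu(\mathcal Ku-\partial_x\Phi)$, $W_3=-\partial_z\Phi+\Ot(\mu)$ and $P=\zeta+\mu\partial_t\Phi+\Ot(\mu^2)$. The terms of order $\mu$ containing $\Phi$ cancel, so that
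\[
\mathbf F=\big(R_2+\Ot(\mu^2),\ R_3+\Ot(\mu^{3/2}),\ \Ot(\mu^2)\big)\qquad\text{for }z\le1 .
\]
Hence $|\M^{-1}\mathbf F|_\mu$ is $o(\mu)$ in $L^2(\{z\le1\})$. It is bounded for $z>1$ by \eqref{Wbound}.

Since $\mu S=(\partial_t+\mu\W\cdot\nabla)\pi$, the value of $S$ at $z=\mu\zeta$ is
\[
-\partial_z\pi\,\big(\partial_t\zeta+\partial_x(\Psi_{|z=\mu\zeta})\big)=-\partial_z\pi\,\big(R_1+\Ot(\mu^2)\big).
\]
Moreover $\partial_zS$ is bounded, because $\partial_zW_3=-\partial_xW_1$ and because $\partial_zP=\Ot(\mu)$ vanishes for $z\ge2$. Therefore
\begin{equation}\label{Sbound}
|S|\le S_0(t,x)+C|z-\mu\zeta|,\qquad|S_0|_2=o(\mu).
\end{equation}

\emph{Step 2: the relative energy.} Let $\rho^a=\mathbf 1_{z<\mu\zeta}$ and, with $\Sigma(0)=0$,
\[
\mathcal E=\frac12\int\big(\rho|\U-\W|_\mu^2+\M:\Sigma\big)+\frac1{\mu^2}\int(\rho-\rho^a)\pi .
\]
The last integrand is comparable to $|\rho-\rho^a||z-\mu\zeta|$. If $0\le g\le1$, then $(\int g\,dz)^2\le4\int g|z-z_0|dz$ for any $z_0$. Consequently
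\begin{equation}\label{bath}
\Big|\int|\rho-\rho^a|\,dz\Big|_2^2+\int_{z>1}\rho\le C\mu^2\mathcal E,\qquad\Big|\int|\rho-\rho_*|\,dz\Big|_2^2+\int_{z>1}\rho\le C\mu^2E(0).
\end{equation}
We expand
\[
\mathcal E=E+\frac12\int\M:\Sigma-\int\rho\,\U\cdot\M\W+\frac12\int\rho|\W|_\mu^2-\frac1\mu\int(\rho-\rho_*)P-\frac1{\mu^2}\int(\rho^a-\rho_*)\pi .
\]
We use \eqref{w_energy}, then \eqref{w_mom} with $\varphi=\W$, and \eqref{w_mass} with $\psi=\frac12|\W|_\mu^2-P/\mu$. These test functions are admissible. Indeed, for fixed $\mu$, they are bounded together with their derivatives, and for $z\le1$ they are dominated by functions of $L^2_x$. One can therefore truncate $\Psi$, $v$ and $\psi$, and pass to the limit by \eqref{bath} and dominated convergence.

Since $\pi$ vanishes at $z=\mu\zeta$, we also have
\[
\frac d{dt}\int(\rho^a-\rho_*)\pi=-\mu\int(\rho^a-\rho_*)\partial_tP,\qquad\int(\rho^a-\rho_*)W_3=\mu\int\rho^a\W\cdot\nabla P .
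\]
The second identity expresses that $\W$ is orthogonal to $\nabla(\rho^a\pi-\rho_*z)$. Adding all these relations, and using $\U^\perp\cdot\W=-(\U-\W)\cdot\W^\perp$, we get for almost every $t$
\begin{multline*}
\mathcal E(t)\le\mathcal E(0)-\mu\int_0^t\!\!\int\big(\rho(\U-\W)\otimes(\U-\W)+\Sigma\big):\nabla\M\W\\
-\int_0^t\!\!\int\rho(\U-\W)\cdot\mathbf F+\frac1\mu\int_0^t\!\!\int(\rho-\rho^a)S .
\end{multline*}
By \eqref{Wbound}, the first integral term is at most $C\mu\int_0^t\mathcal E$. The second one is at most $\int_0^t(o(\mu)\sqrt{\mathcal E}+C\mu\mathcal E)$, where \eqref{bath} is used for $z>1$. The third one obeys the same bound, by \eqref{Sbound} and \eqref{bath}. Gronwall's lemma gives $\mathcal E(t)\le C\mathcal E(0)+o(1)$.

\emph{Step 3: conclusion.} The energies $E(0)$ are bounded, and $|\sqrt\rho-\rho_*|^2\le|\rho-\rho_*|$. The second bound in \eqref{bath} thus shows that $|\sqrt\rho\,\W-\rho_*(u,v,0)|_\mu\to0$ in $L^2(\mathcal O)$, uniformly in time. With the first bound, this gives $\dist_\R^2\le C\mathcal E+o(1)$. At $t=0$ the surface is a graph, so that $\mathcal E(0)\le C\dist_\R(0;\Y(0))^2+o(1)\to0$.
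\end{proof}

\subsection{Riemann invariants and local energy}

The functions $a_\pm=\frac12(d^{1/4}\zeta\pm d^{3/4}u)$ satisfy
\begin{equation}\label{dirac}
(\partial_t+\partial_X)a_+-ra_-=g_+,\qquad(\partial_t-\partial_X)a_-+ra_+=g_-,
\end{equation}
where $g_\pm=\frac12(d^{1/4}g_1\pm d^{3/4}g_2)$ and
\[
g_1=R_1-\mu\partial_x(\zeta u),\qquad g_2=R_2-\mu u\partial_xu-\mu\mathcal K\partial_tu+fv .
\]
Because of the Coriolis term, we only know that $g_\pm=O(\sqrt\mu)$ in $L^2\cap L^\infty$. The time derivatives are smaller. By \eqref{bounds}, \eqref{lead} and the last equation of \eqref{bouss},
\begin{equation}\label{Gform}
\begin{aligned}
\mu^{-1}\partial_tg_1&=\partial_x\big(u\partial_x(du)+\zeta\partial_x\zeta\big)+o(1),\\
\mu^{-1}\partial_tg_2&=\partial_x(u\partial_x\zeta)-\mathcal K\partial_x^2(du)-\kappa u+o(1)
\end{aligned}
\end{equation}
in $L^\infty_tL^2_x$. Let $e=\frac12(\zeta^2+du^2+dv^2)$, so that $e\,dx=(a_+^2+a_-^2+\frac12d^{3/2}v^2)\,dX$. The next lemma is a weighted energy estimate of Kato's type \cite{Kato} in the frame of the wave.

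\begin{lemma}\label{lem_loc}
Uniformly for $0\le t'\le t\le T_\mu/\mu$, and for every $L\ge1$, we have
\begin{enumerate}
\item[(a)] $\int e(t)\,dx\le|k^0|_2^2+o(1)$,
\item[(b)] $\int_{\xi>L}e(t)\,dx\le\int_{L/2}^\infty|k^0|^2+C/L+o(1)$,
\item[(c)] $\int_{\xi>-L}e(t)\,dx\le\int_{\xi>-2L}e(t')\,dx+C/L+o(1)$,
\item[(d)] $\int_0^{T_\mu/\mu}\int_{|\xi|<L}(a_-^2+v^2)\,dX\,dt\le C_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiply the three equations of \eqref{bouss} by $\zeta+\frac\mu2(u^2+v^2)$, $hu$ and $hv$. We obtain
\[
\partial_t(e+\mu e_1)+\partial_x(d\zeta u+\mu j_1)=o(\mu)\quad\text{in }L^\infty_tL^1_x,
\]
where the following two functions are bounded in $L^1_x$:
\[
e_1=\tfrac12\zeta(u^2+v^2)+\tfrac16d^3(\partial_xu)^2-\tfrac14d^2d''u^2,\qquad j_1=\zeta^2u+\tfrac12hu(u^2+v^2)-\tfrac13d^3u\,\partial_x\partial_tu .
\]
Observe that $e-\sqrt d\,\zeta u=2d^{-1/2}a_-^2+\frac12dv^2$. If $\vartheta$ is smooth and nondecreasing, with values in $[0,1]$, it follows that
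\[
\int\vartheta(\xi)e(t)\,dx+c\int_{t'}^t\!\!\int\vartheta'(\xi)(a_-^2+v^2)\le\int\vartheta(\xi)e(t')\,dx+C|\vartheta'|_\infty+o(1).
\]
For (a), take $\vartheta=1$. For (b) and (c), let $\vartheta$ increase from $0$ to $1$ on $[L/2,L]$ and on $[-2L,-L]$ respectively. For (d), take $\vartheta'>0$ on $[-L,L]$.
\end{proof}

\section{Scalar asymptotic models over an uneven bottom}\label{sec_models}

\subsection{The transmission coefficient}

For $\operatorname{Re}p>0$ and $X\ge0$, we define $Q(X,p)$, $\Theta(X,p)$ and $\T_\mu(\tau,p)$ by
\begin{equation}\label{riccati}
\partial_XQ=-2pQ+r(1-Q^2),\quad Q(0,p)=0,\qquad\Theta=\exp\int_0^XrQ,\qquad\T_\mu(\tau,p)=\frac1{\Theta(\tau/\mu,p)} .
\end{equation}
We set $Q=0$ and $\Theta=1$ for $X<0$. A direct computation shows that
\begin{equation}\label{exact}
e^{p(X-t)}\,\Theta(X,p)\,\big(1,Q(X,p)\big)
\end{equation}
solves \eqref{dirac} with $g_\pm=0$ for $X>0$. The function $\T_\mu(\tau,\cdot)$ is the classical transmission coefficient of the layer $0<X<\tau/\mu$, and $Q$ is a reflection coefficient (see \cite{FGPS}). Point (iii) below compares $\log\T_\mu$ with the roughness. Comparisons of this kind are known in the spectral theory of canonical systems \cite{BD}.

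\begin{lemma}\label{lem_ric}
The function $Q$ is defined for all $X\ge0$ and is holomorphic in $p$. Let $\gamma=\operatorname{Re}p$.
\begin{enumerate}
\item[(i)] We have $\artanh|Q(X)|\le\int_0^Xe^{-2\gamma(X-Y)}|r(Y)|\,dY$. In particular $Q\to0$ near a flat sequence.
\item[(ii)] The function $|\Theta|^2(1-|Q|^2)$ is nondecreasing in $X$. In particular $|\T_\mu|\le1$.
\item[(iii)] If $p>0$ and $q=\artanh Q$, then $\log\Theta(X)=\log\cosh q(X)+2p\int_0^X\sinh^2q$, and
\[
V_\mu(\mu X)\le C_p\int_0^{X+1}q^2,\qquad\int_0^Xq^2\le C_pV_\mu(\mu X+\mu)+o(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(|Q|^2)'=-4\gamma|Q|^2+2r(1-|Q|^2)\operatorname{Re}Q$. Hence $\lambda=\artanh|Q|$ satisfies $\lambda'\le-2\gamma\lambda+|r|$, which gives global existence and (i). The logarithmic derivative of $|\Theta|^2(1-|Q|^2)$ is $4\gamma|Q|^2/(1-|Q|^2)$, which gives (ii).

For real $p$, the function $q$ is bounded by (i), and $r=q'+p\sinh2q$. Multiplying by $\tanh q$ gives the formula for $\log\Theta$. Integrating over $[X,X+s]$ gives the first inequality. For the second one, write $r=m'+\bar r$ with
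\[
m(X)=\int_0^1\big(\ell(X)-\ell(X+s)\big)ds,\qquad\bar r(X)=\ell(X+1)-\ell(X).
\]
Then $\int_0^X(m^2+\bar r^2)\le CV_\mu(\mu X+\mu)$, and $m(0)\to0$ by \eqref{hyp}. It remains to integrate the inequality
\[
\tfrac12\big((q-m)^2\big)'=(q-m)(\bar r-p\sinh2q)\le-pq^2+C_p(m^2+\bar r^2).\qedhere
\]
\end{proof}

\begin{definition}\label{def_conv}
A sequence of bottoms is convergent if the following properties hold.
\begin{enumerate}
\item[(1)] $e^{-5\ell(\tau/\mu)}\rightharpoonup A(\tau)$ and $e^{4\ell(\tau/\mu)}\rightharpoonup B(\tau)$ weakly-$*$ in $L^\infty(0,\infty)$.
\item[(2)] There is $\tau_*\in[0,\infty]$ such that $V_\mu(\tau)$ is bounded for $\tau<\tau_*$ and tends to infinity for $\tau>\tau_*$.
\item[(3)] Almost every $\tau<\tau_*$ is regular, in the sense that $\tau/\mu$ is flat and that $\T_\mu(\tau,\cdot)$ converges locally uniformly in $\{\operatorname{Re}p>0\}$ to a function $\T(\tau,\cdot)$.
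\end{enumerate}
\end{definition}

This is not a restriction on the bottoms.

\begin{lemma}\label{lem_sub}
Every sequence satisfying \eqref{hyp} has a convergent subsequence. For a convergent sequence and regular times $\sigma<\tau$, we have $0<|\T(\tau,p)|\le|\T(\sigma,p)|\le1$.
\end{lemma}

\begin{proof}
Weak compactness gives (1), and Helly's theorem gives (2). For $\tau<\tau_*$, \eqref{interp} yields
\[
\int_0^\tau\sup_{|\xi|\le L}|r(\sigma/\mu+\xi)|^5d\sigma\le C_L\mu .
\]
Along a subsequence, $\sigma/\mu$ is therefore flat for almost every $\sigma<\tau_*$. By Helly's theorem and Lemma \ref{lem_ric}(iii), we may assume that $\int_0^{\sigma/\mu}\sinh^2q$ has a finite limit for all $\sigma<\tau_*$ and all rational $p>0$. When $\sigma/\mu$ is flat, $\T_\mu(\sigma,p)$ then has a positive limit for these $p$. Vitali's theorem gives (3). For any convergent sequence, $\T(\tau,1)>0$ by Lemma \ref{lem_ric}(iii), so $\T(\tau,\cdot)$ has no zero by Hurwitz's theorem. The other inequalities follow from Lemma \ref{lem_ric}(i) and (ii).
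\end{proof}

A bounded holomorphic function $F$ on $\{\operatorname{Re}p>0\}$ acts on $L^2(\R)$ as the Fourier multiplier whose symbol is the boundary value $F(-i\omega)$. We denote this operator by $F$ as well. Its norm is at most $\sup|F|$. By the Paley-Wiener theorem, it preserves the functions supported in $(-\infty,L]$, and for these functions
\begin{equation}\label{PW}
\int e^{p\xi}(Fg)(\xi)\,d\xi=F(p)\int e^{p\xi}g(\xi)\,d\xi .
\end{equation}
We also recall that the boundary values of $F$ are nonzero almost everywhere, unless $F\equiv0$.

\subsection{Arbitrary bottoms, the leading wave}

In this subsection the sequence of bottoms is convergent. We set
\[
\mathcal M(\sigma,k)=\frac\kappa2k-\frac34A(\sigma)\partial_\xi^2(k^2)-\frac16B(\sigma)\partial_\xi^4k .
\]
The equation of the leading wave is, for almost every $\tau<\tau_*$,
\begin{equation}\label{ostT}
\partial_\xi k(\tau)=\T(\tau)\,\partial_\xi k^0+\int_0^\tau\frac{\T(\tau)}{\T(\sigma)}\,\mathcal M(\sigma,k(\sigma))\,d\sigma .
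\end{equation}
The multipliers are contractions by Lemma \ref{lem_sub}. For $\T=1$, this is the Ostrovsky equation \eqref{ost}.

\begin{lemma}\label{lem_uniq}
If $\tau\le\tau_*$, Equation \eqref{ostT} has at most one solution in $L^\infty(0,\tau;H^6)$.
\end{lemma}

\begin{proof}
Let $\phi=k_1-k_2$ be the difference of two solutions. For almost every $\omega$, the function $\lambda(\sigma)=|\T(\sigma,-i\omega)|^2$ agrees almost everywhere with a positive nonincreasing function on $(0,\tau)$. The function $\hat\phi/\T$ agrees almost everywhere with $Z(s)=\int_0^s\hat g/\T$, where
\[
\hat g=i\Big(\frac{B\omega^3}6-\frac\kappa{2\omega}\Big)\hat\phi-\frac34A\,i\omega\,\widehat{(k_1+k_2)\phi}.
\]
Since $\lambda$ is nonincreasing, for almost every $s$ we have
\[
|\hat\phi(s)|^2=\lambda(s)|Z(s)|^2\le\int_0^s\lambda\,(|Z|^2)'=2\operatorname{Re}\int_0^s\overline{\hat\phi}\,\hat g .
\]
The linear part of $\hat g$ does not contribute. Integrating in $\omega$, and then by parts in $\xi$, we get $|\phi(s)|_2^2\le C\int_0^s|\partial_\xi(k_1+k_2)|_\infty|\phi|_2^2$. Hence $\phi=0$.
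\end{proof}

In the next two propositions, $a_\pm$ are viewed as functions of $(\tau,\xi)$ unless stated otherwise.

\begin{prop}\label{prop_key}
Let $\tau_\mu\le T_\mu$ tend to $\tau$, and assume that $V_\mu(\tau_\mu)$ is bounded.
\begin{enumerate}
\item[(i)] Equation \eqref{ostT} has a solution $k\in L^\infty(0,\tau;H^6)$, and $a_+(\sigma)\rightharpoonup k(\sigma)$ in $H^6$ for almost every $\sigma<\tau$.
\item[(ii)] Assume also that $\tau_\mu/\mu$ is flat and that $\T_\mu(\tau_\mu,\cdot)\to\T^\sharp$ locally uniformly. Then $a_+(\tau_\mu)\rightharpoonup k^\sharp$ in $H^6$, where
\begin{equation}\label{sharp}
\partial_\xi k^\sharp=\T^\sharp\partial_\xi k^0+\int_0^\tau\frac{\T^\sharp}{\T(\sigma)}\,\mathcal M(\sigma,k(\sigma))\,d\sigma .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Note that $\tau\le\tau_*$. By Lemma \ref{lem_uniq}, we are free to extract subsequences. Let $b_\pm=\partial_ta_\pm$, the derivative being taken at fixed $X$. The pair $b$ solves \eqref{dirac} with right-hand side $\mu G_\pm$, where $G_\pm=\mu^{-1}\partial_tg_\pm$. By \eqref{Gform}, $G$ is bounded in $L^\infty_tL^2$. We extend it by zero for $\sigma>\tau_\mu$, and we assume that $G_+\rightharpoonup G^\infty$ in $L^2(d\sigma\,d\xi)$. By \eqref{dirac} and \eqref{hyp}, $b(0)\to(-\partial_\xi k^0,0)$ in $L^2$.

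\emph{Step 1: truncation ahead of the wave.} We first work under the assumptions of (ii). Let $\tilde b$ solve the same linear system as $b$, with datum $\mathbf 1_{\xi<L}b(0)$ and right-hand side $\mu\mathbf 1_{\xi<L}G$. By finite speed of propagation, $\tilde b$ is supported in $\xi\le L$. The homogeneous system preserves the $L^2$ norm. Hence \eqref{Gform}, Lemma \ref{lem_loc}(b) and interpolation with the $H^6$ bound give
\begin{equation}\label{trunc}
\limsup_{\mu\to0}\ \sup_{t\le\tau_\mu/\mu}|b(t)-\tilde b(t)|_2\le\delta_L,\qquad\lim_{L\to\infty}\delta_L=0 .
\end{equation}

\emph{Step 2: duality.} Fix $p>0$. We pair $\tilde b$ with \eqref{exact}. The system is skew-adjoint, so
\begin{multline*}
\frac d{dt}\int(\tilde b_++Q\tilde b_-)e^{p\xi}\Theta\,dX\\
=\mu\int_{\xi<L}(G_++QG_-)e^{p\xi}\Theta\,dX+\int_{X<0}r\,\tilde b_-e^{p(X-t)}dX .
\end{multline*}
The time integral of the last term is at most $C_p|re^{pX}|_{L^2(X<0)}$, which tends to zero by \eqref{hyp}. By Lemma \ref{lem_ric}(iii), we have $1\le\Theta\le C$ for $X\le\tau_\mu/\mu+L$. For regular $\sigma$ and all $\xi$,
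\[
Q(\sigma/\mu+\xi)\to0,\qquad\Theta(\sigma/\mu+\xi)\to1/\T(\sigma,p).
\]
The same limits hold near $X=\tau_\mu/\mu$ with $\T^\sharp$ in place of $\T(\sigma)$, and near $X=0$ with $1$. The factors multiplying $G_\pm$ thus converge strongly in $L^2(d\sigma\,d\xi)$. Any weak limit $\beta_L$ of $\tilde b_+(\tau_\mu)$ therefore satisfies
\[
\frac1{\T^\sharp(p)}\int e^{p\xi}\beta_L\,d\xi=-\int_{\xi<L}e^{p\xi}\partial_\xi k^0\,d\xi+\int_0^\tau\frac1{\T(\sigma,p)}\int_{\xi<L}e^{p\xi}G^\infty(\sigma)\,d\xi\,d\sigma
\]
for all $p>0$. By Lemma \ref{lem_ric}, $|\T^\sharp|\le|\T(\sigma)|$ for regular $\sigma<\tau$. Then \eqref{PW} and the injectivity of the Laplace transform give
\[
\beta_L=-\T^\sharp\big(\mathbf 1_{\xi<L}\partial_\xi k^0\big)+\int_0^\tau\frac{\T^\sharp}{\T(\sigma)}\big(\mathbf 1_{\xi<L}G^\infty(\sigma)\big)d\sigma .
\]
Let $k^\sharp$ be a weak limit of $a_+(\tau_\mu)$. By \eqref{dirac} and flatness, $b_+(\tau_\mu)\rightharpoonup-\partial_\xi k^\sharp$. We use \eqref{trunc} and let $L\to\infty$. This proves \eqref{sharp} with $-G^\infty(\sigma)$ in place of $\mathcal M(\sigma,k(\sigma))$. A function of $L^2$ is determined by its derivative, so $k^\sharp$ is unique and no further extraction is needed.

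\emph{Step 3: identification of $G^\infty$.} Steps 1 and 2 apply with $\tau_\mu$ replaced by any regular $\sigma<\tau$. Hence $a_+(\sigma)$ converges to some $k(\sigma)$, weakly in $H^6$ and strongly in $H^5_{loc}$. By Lemma \ref{lem_loc}(d), $\int_0^{\tau_\mu}\int_{|\xi|<L}a_-^2\,d\xi\,d\sigma\le C_L\mu$. By interpolation, $a_-\to0$ in $L^2_\sigma H^5_{loc}$. The derivatives of $d$ tend to zero near $X=\sigma/\mu$ for regular $\sigma$. We now insert $\zeta=d^{-1/4}(a_++a_-)$, $u=d^{-3/4}(a_+-a_-)$ and $\partial_x=d^{-1/2}\partial_\xi$ in \eqref{Gform}. By dominated convergence,
\[
G_+=\frac34e^{-5\ell(\sigma/\mu)}\partial_\xi^2(k^2)+\frac16e^{4\ell(\sigma/\mu)}\partial_\xi^4k-\frac\kappa2k+o(1)\quad\text{in }L^2_{loc}((0,\tau)\times\R).
\]
Thus $G^\infty=-\mathcal M(\sigma,k)$, which proves (i) and (ii).
\end{proof}

We turn to bottoms of unbounded roughness.

\begin{prop}\label{prop_ext}
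If $\tau\le T_\mu$ is fixed and $V_\mu(\tau)\to\infty$, then $\int_{\xi>-L}e(\tau/\mu)\,dx\to0$ for every $L$.
\end{prop}

\begin{proof}
We use the variables $(t,X)$. Suppose that the integral is at least $2\delta>0$ along a subsequence. After increasing $L$, Lemma \ref{lem_loc}(b) and (c) give, for small $\mu$,
\begin{equation}\label{persist}
\int_{|\xi|<2L}e(t)\,dx\ge\delta\qquad\text{for all }t\le\tau/\mu .
\end{equation}
Let $L'=2L+3$. For each integer $n\in[L',\tau/\mu-L']$, set
\[
\mathcal B_n=\{|t-n|\le L',\ |\xi|\le L'\},\qquad\epsilon_n^2=\int_{\mathcal B_n}(a_-^2+v^2).
\]
By Lemma \ref{lem_loc}(d), $\sum\epsilon_n^2\le C$. The functions $a_\pm$ and $v$ are uniformly Lipschitz in $(t,X)$. Given $\epsilon>0$, we therefore have $|a_-|+|v|\le\epsilon$ on $\mathcal B_n$ for all $n$ outside a set of bounded cardinality.

Consider such an $n$, with $\epsilon$ small in terms of $\delta$ and $L$. By \eqref{persist}, there is $|\xi_n|\le2L$ such that $|a_+(n,n+\xi_n)|\ge2c$. On $\mathcal B_n$ we have $(\partial_t+\partial_X)a_+=O(\epsilon+\sqrt\mu)$. Hence $|a_+|\ge c$ on $\{|t-n|\le L',\ |\xi-\xi_n|\le c'\}$, where $c$ and $c'\le1$ do not depend on $n$ and $\mu$.

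Fix $\psi\in C_c^\infty(-c',c')$ with integral one, and let $\varphi\in H_0^1(n,n+2)$. We test the second equation of \eqref{dirac} against $\varphi(X)\psi(\xi-\xi_n)/a_+$, which is supported in $\mathcal B_n$. This gives
\[
\Big|\int r\varphi\,dX\Big|\le C(\epsilon_n+\sqrt\mu)|\varphi|_{H^1}.
\]
By duality, the $L^2(n,n+2)$ distance from $\ell$ to the constants is at most $C(\epsilon_n+\sqrt\mu)$. Therefore
\[
V_\mu(\mu n+\mu)-V_\mu(\mu n)\le C(\epsilon_n^2+\mu).
\]
There is a bounded number of remaining unit intervals, and each contributes $O(1)$. Summing over $n$, we find that $V_\mu(\tau)$ is bounded, a contradiction.
\end{proof}

We can now describe the leading wave over an arbitrary bottom.

\begin{thm}\label{thm_front}
Assume \eqref{regime} and \eqref{hyp}, and let the sequence of bottoms be convergent, which is always the case after extraction. Let $k^0\in H^6(\R)\setminus\{0\}$ and $T_0=c_0/|k^0|_{H^6}$.
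\begin{enumerate}
\item[(i)] There is a unique $k\in L^\infty(0,T_0;H^6)$ which solves \eqref{ostT} for $\tau<\tau_*$ and vanishes for $\tau>\tau_*$.
\item[(ii)] For every family of dissipative solutions issued from $k^0$ and every $L>0$,
\[
\mu\int_0^{T_0/\mu}\dist_{I_L(t)}\big(t;\Y[k](t)\big)^2dt\to0,\qquad I_L(t)=\{x:\ X-t>-L\}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop_app}, we can take $T_\mu=T_0$. Proposition \ref{prop_key} and Lemma \ref{lem_uniq}, applied for each $\tau<\min(T_0,\tau_*)$, give (i). They also give $a_+(\tau)\to k(\tau)$ in $L^2_{loc}$ for almost every such $\tau$. The same convergence holds for $\tau>\tau_*$ by Proposition \ref{prop_ext}. By Lemma \ref{lem_loc}(d), $a_-$ and $v$ tend to zero in $L^2((0,T_0)\times(-L,L))$ for every $L$. Lemma \ref{lem_loc}(b) and dominated convergence then show that $(a_+,a_-,v)\to(k,0,0)$ in $L^2((0,T_0)\times(-L,\infty))$. We conclude with Theorem \ref{thm_bouss}.
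\end{proof}

The restriction to $I_L(t)$ is natural, because the reflected waves may carry a fixed fraction of the energy. They are contained in the approximation $\Y$ of Theorem \ref{thm_bouss}.

\subsection{Transparent bottoms, the Ostrovsky equation}

We now only assume Property (1) of Definition \ref{def_conv}. The linear part of \eqref{ost} is a skew-adjoint Fourier multiplier. The usual energy method therefore gives a unique maximal solution $k$ with datum $k^0$, continuous on $[0,T_{\max})$ with values in $H^5$ and locally bounded in $H^6$. Its $L^2$ norm is conserved, and it can be continued as long as it is bounded in $H^2$.

\begin{prop}\label{prop_glob}
If $A/B$ has locally bounded variation, then $T_{\max}=\infty$.
\end{prop}

\begin{proof}
We use the cubic terms of the KdV energies, restricted to high frequencies. After a change of time, the equation is
\[
\partial_sk+\partial_\xi^3k+\alpha_1(s)\partial_\xi(k^2)=\alpha_2(s)\partial_\xi^{-1}k,
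\]
with $\alpha_2$ bounded and $\alpha_1$ of locally bounded variation. Primes will denote $\xi$-derivatives. Let $m=\mathbf 1_{|D|\ge1}k$. By conservation of the $L^2$ norm, $k-m$ is bounded in every $H^n$, and $\partial_\xi^{-1}m$ is bounded in $H^1$. We have
\begin{align*}
\frac d{ds}|k'|_2^2&=-2\alpha_1\int(k')^3=-2\alpha_1\int(m')^3+O(1+|k'|_2^2),\\
\frac d{ds}\int m^3&=-3\int(m')^3+O(1+|k'|_2^2).
\end{align*}
In the second line we used $\int m^2\,\mathbf 1_{|D|\ge1}\partial_\xi(m^2)=0$ and $|m|_{L^4}^2\le C|k'|_2^{1/2}$. The terms $\int(m')^3$ cancel in the derivative of $|k'|_2^2-\frac23\alpha_1\int m^3$. Since $|\int m^3|\le C|k'|_2^{1/2}$, the term containing the measure $d\alpha_1$ can be absorbed. Gronwall's lemma then bounds $k$ in $H^1$ on bounded intervals. With this bound,
\begin{align*}
\frac d{ds}|k''|_2^2&=-10\alpha_1\int m'(m'')^2+O(1+|k''|_2^2),\\
\frac d{ds}\int m(m')^2&=-3\int m'(m'')^2+O(1+|k''|_2^2).
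\end{align*}
The same argument, applied to $|k''|_2^2-\frac{10}3\alpha_1\int m(m')^2$, bounds $k$ in $H^2$.
\end{proof}

The next theorem characterizes the bottoms over which the Ostrovsky approximation is valid.

\begin{thm}\label{thm_iff}
Assume \eqref{regime}, \eqref{hyp} and Property (1) of Definition \ref{def_conv}. Let $k$ be the solution of \eqref{ost} with datum $k^0\in H^6(\R)\setminus\{0\}$, and let $0<T_1\le T_{\max}$, possibly infinite. The following assertions are equivalent.
\begin{enumerate}
\item[(i)] $V_\mu(T)\to0$ for every $T<T_1$.
\item[(ii)] Every family of dissipative solutions issued from $k^0$ satisfies
\begin{equation}\label{conv}
\esssup_{0\le t\le T/\mu}\dist_\R\big(t;\Y[k](t)\big)\to0\qquad\text{for every }T<T_1 .
\end{equation}
\item[(iii)] Some family of dissipative solutions issued from $k^0$ satisfies \eqref{conv}.
\end{enumerate}
\end{thm}

\begin{proof}
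Fix $T<T_1$, and define $T_\mu$ with $K=1+\sup_\mu\sup_{t\le T/\mu}|\Y[k](t)|_{W^{1,\infty}}$. Consider the property
\begin{equation}\label{boot}
\sup_{0\le t\le T_\mu/\mu}|\Y(t)-\Y[k](t)|_2\to0 .
\end{equation}
If it holds, then interpolation gives $|y|_{W^{1,\infty}}\le K-\frac12$ on $[0,T_\mu/\mu]$, and so $T_\mu=T$ for small $\mu$.

\emph{(i) implies (ii).} By \eqref{interp} and Lemma \ref{lem_ric}, for any sequence $\tau_\mu\in[0,T]$, the points $\tau_\mu/\mu$ are flat and $\T_\mu(\tau_\mu,\cdot)\to1$. We may assume that the bottoms are convergent, and then $\T=1$ on $(0,T)$. Let $\tau_\mu\le T_\mu$ tend to $\tau$. By Proposition \ref{prop_key} and Lemma \ref{lem_uniq}, $a_+(\tau_\mu)\rightharpoonup k(\tau)$. Since $|k(\tau)|_2=|k^0|_2$, Lemma \ref{lem_loc}(a) shows that this convergence is strong in $L^2$, and that $a_-(\tau_\mu)$ and $v(\tau_\mu)$ tend to zero in $L^2$. The sequence $\tau_\mu$ is arbitrary, so \eqref{boot} holds. Theorem \ref{thm_bouss} then gives \eqref{conv}.

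\emph{(ii) implies (iii),} because dissipative solutions exist.

\emph{(iii) implies (i).} Theorem \ref{thm_bouss} and \eqref{conv} give \eqref{boot}. Hence $T_\mu=T$. By interpolation, $a_-$ and its first derivatives in $(t,X)$ tend to zero uniformly. The second equation of \eqref{dirac} then shows that
\[
r(X)\,k(\mu t,X-t)\to0\qquad\text{uniformly for }X\in\R\text{ and }0\le t\le T/\mu .
\]
Let $X_\mu\to\infty$ with $\mu X_\mu\to\sigma<T$. Choose $\xi_0$ with $k(\sigma,\xi_0)\ne0$ and take $t=X_\mu-\xi_0$. We find $r(X_\mu)\to0$. Together with \eqref{hyp}, this proves that for any $\tau_0<T$, all sequences in $[0,\tau_0/\mu]$ are flat.

Suppose that $V_\mu(\tau_0)\ge\delta>0$ along a subsequence. Choose $\tau_\mu\le\tau_0$ such that $V_\mu(\tau_\mu)=\delta$. We may assume that the bottoms are convergent, that $\tau_\mu\to\tau$, and that $\T_\mu(\tau_\mu,\cdot)\to\T^\sharp$. Lemma \ref{lem_ric}(iii) gives
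\begin{equation}\label{lt1}
\T^\sharp(1)\le e^{-c\delta}<1 .
\end{equation}
By Proposition \ref{prop_key} and \eqref{boot}, the solution $k$ of \eqref{ost} also solves \eqref{ostT} on $(0,\tau)$, and \eqref{sharp} holds with $k^\sharp=k(\tau)$.

We claim that $\T(s,\cdot)\equiv1$ for almost every $s<\tau$. Let $s_1\le\tau$ be maximal such that this holds on $(0,s_1)$, and suppose that $s_1<\tau$. For almost every $\omega$, the functions
\[
Z_1(s)=i\omega\hat k(s,\omega),\qquad Z_2(s)=Z_1(0)+\int_0^s\frac{Z_1'(\sigma)}{\T(\sigma,-i\omega)}\,d\sigma
\]
are locally absolutely continuous on $[0,\tau)$, and $Z_1'=\widehat{\mathcal M}$ by \eqref{ost}. Equation \eqref{ostT} says that $Z_2=Z_1/\T$ almost everywhere. Hence $Z_2'Z_1=Z_2Z_1'$. Moreover $Z_2(s_1)=Z_1(s_1)$. Since $k(s_1)\ne0$, there are $s_2\in(s_1,\tau)$ and a set of frequencies of positive measure for which $Z_1$ does not vanish on $[s_1,s_2]$. For these frequencies $Z_2/Z_1$ is constant on $[s_1,s_2]$, so that $\T(s,-i\omega)=1$ for almost every $s\in(s_1,s_2)$. For almost every such $s$, the bounded holomorphic function $\T(s,\cdot)-1$ thus vanishes on a boundary set of positive measure, and is identically zero. This contradicts the maximality of $s_1$ and proves the claim.

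Now \eqref{sharp} reduces to $\partial_\xi k(\tau)=\T^\sharp\partial_\xi k(\tau)$. As $k(\tau)\ne0$, the same uniqueness property gives $\T^\sharp\equiv1$. This contradicts \eqref{lt1}. Therefore $V_\mu(\tau_0)\to0$ for all $\tau_0<T<T_1$.
\end{proof}

For $d=1$, we get the Ostrovsky approximation of \eqref{euler} on $[0,T/\mu]$ for every $T$. The case $\kappa=0$ gives the KdV approximation whenever $\varepsilon/\mathrm{Ro}=o(\sqrt\mu)$.

\subsection{Examples}

In the following examples, $D$ and $b$ are smooth functions, bounded together with all their derivatives, and $\inf D>0$.

\medskip

\noindent\emph{Shoaling.} If $d=D(\mu x)$, then $V_\mu=O(\mu)$, and $A$ and $B$ are smooth. By Theorem \ref{thm_iff} and Proposition \ref{prop_glob}, the variable coefficient equation \eqref{ost} is justified on $[0,T/\mu]$ for every $T$. Much steeper bottoms are also transparent. For $d=D(\mu^\gamma x)$ we have $V_\mu=O(\mu^{2\gamma-1})$, and $V_\mu=O(\mu^\gamma)$ if $D'\in L^2$.

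\medskip

\noindent\emph{A ridge or a shelf break.} Let $d=D(x-x_0/\mu)$, where $x_0>0$, $D'$ has compact support and $D(-\infty)=1$. Then $\T=1$ for $\tau<x_0$. For $\tau>x_0$, $\T$ is the transmission coefficient $\T_D$ of the obstacle, which does not depend on $\tau$. By Theorem \ref{thm_front}, on $[0,T_0]$ the leading wave solves an Ostrovsky equation with constant coefficients on each side of $x_0$, with the jump condition $k(x_0^+)=\T_D\,k(x_0^-)$.

\medskip

\noindent\emph{Periodic and random bottoms.} Let $d=1-\beta b(x)$ with $\beta\to0$. Assume that the correlation
\[
\mathcal C(s)=\lim_{L\to\infty}\frac1L\int_0^Lb'(x)b'(x-s)\,dx
\]
exists for all $s$, and that $\mathcal C(0)>0$. This holds if $b$ is nonconstant and almost periodic. By the ergodic theorem, it also holds for almost every realization of a nonconstant stationary ergodic process with the above bounds. We have $A=B=1$. The quantity $V_\mu(\tau)$ is of exact order $\beta^2/\mu$; the lower bound follows from \eqref{interp} applied to $\ell/\beta$. Therefore the usual Ostrovsky equation, in the variable $\xi=X-t$, is valid if and only if $\beta=o(\sqrt\mu)$. The leading wave vanishes if $\beta/\sqrt\mu\to\infty$.

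In the critical case $\beta=\sqrt\mu$, we have $r=-\frac{\sqrt\mu}4b'(x)+O(\mu)$ and $dX/dx=1+O(\sqrt\mu)$. By \eqref{riccati},
\[
Q(X,p)=\int_0^Xe^{-2ps}r(X-s)\,ds+O(\mu^{3/2}).
\]
The sequence is thus convergent, with $\tau_*=\infty$ and
\[
\T(\tau,p)=\exp\Big(-\frac\tau{16}\int_0^\infty\mathcal C(s)e^{-2ps}ds\Big).
\]
If $\mathcal C$ is integrable, Equation \eqref{ostT} becomes
\[
\partial_\xi\Big(\partial_\tau k+\frac32k\partial_\xi k+\frac16\partial_\xi^3k+\frac1{16}\int_0^\infty\mathcal C(s)\,k(\tau,\xi+2s)\,ds\Big)=\frac\kappa2k .
\]
For $\kappa=0$, this is a damped KdV equation of the type derived in \cite{MeiLi,GMN}. Theorem \ref{thm_front} justifies it from the Euler equations, with or without rotation, and for almost every realization of the bottom.

\end{document}
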